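\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\def\tB{\mathcal{B}}
\def\tE{\mathcal{E}}
\def\tF{\mathcal{F}}
\def\tG{\mathcal{G}}
\def\tM{\mathcal{M}}
\def\tU{\mathcal{U}}
\def\tY{\mathcal{Y}}
\def\tZ{\mathcal{Z}}
\def\caliB{\mathscr{B}}
\def\bbR{\mathbb{R}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\mx{\bm{x}}
\def\my{\bm{y}}
\def\mv{\bm{v}}
\newcommand{\Fn}[1]{\lVert#1\rVert_F}
\newcommand{\MSE}{\textup{MSE}}
\newcommand{\Rate}{\textup{Rate}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Minimax Rate for Smooth Tensor Estimation with Unknown Permutations}
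\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the denoising of an order-$m$, $d$-dimensional, $\alpha$-smooth tensor whose indices have been shuffled. Lee and Wang showed that the minimax mean squared error is of order $d^{-2m\alpha/(m+2\alpha)}\vee d^{-(m-1)}\log d$, and that block-wise polynomial least squares attains it. We give a short, self-contained proof for all $m\geq2$ and $\alpha>0$. The main observation is that both terms of the lower bound measure the cost of locating bumps in noise. For the first term, the bumps are placed by the unknown function. For the second, they are the slices of one explicit smooth band, and they are placed by the unknown permutation. A single lemma, proved by counting and the Cauchy--Schwarz inequality, gives both terms. No code, packing, Fano inequality, or reduction to a block model is needed. The upper bound follows from one projection and one Gaussian integral.
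\end{abstract}

\noindent{\it Keywords:} Tensor denoising, latent permutation, minimax lower bound, least squares, band tensor.

\section{Introduction}\label{sec:intro}
A multiway array may vary smoothly once its indices are put in the right order, while that order is hidden from the analyst. Networks with latent node positions are the standard example. \citet{lee2024} describe such data by the permuted smooth tensor model
\begin{equation}\label{eq:model}
\tY=\Theta\circ\pi+\tE,\qquad \Theta(\omega)=f(\omega/d)\quad\text{for }\omega\in[d]^m.
\end{equation}
Here $f$ is an unknown $\alpha$-smooth function, $\pi$ is an unknown permutation applied to every mode, and $\tE$ is noise. Their main result (Theorems~1 and~2 of their paper) is that the optimal mean squared error for estimating $\Theta\circ\pi$ has order
\begin{equation}\label{eq:rate}
\Rate(d):=d^{-\frac{2m\alpha}{m+2\alpha}}\vee\frac{\log d}{d^{m-1}},
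\end{equation}
and that least squares with block-wise polynomials of degree at most $(m-2)(m+1)/2$ attains it.

The hard part is to show that the second term, with its logarithm, cannot be avoided. The existing proof extends the graphon argument of \citet{gao2015}. It builds the core of a block model from a Varshamov--Gilbert code, bounds a packing number of the cluster assignments, and applies Fano's inequality. It then interpolates the block model by a smooth function and transfers the bound through a sub-tensor. In this article, we show that the block model can be left out altogether.

\subsection{Our contributions}
We prove both halves of the theorem from first principles. Table~\ref{tab:comp} compares the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{2.9cm}|p{7cm}|p{4.7cm}}
 & \citet{lee2024} & \textbf{This paper}\\\hline
Permutation lower bound & Coded core tensor; packing of clusterings; Fano's inequality; smooth interpolation; restriction to a sub-tensor & Lemma~\ref{lem:bump}, applied to one band\\
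Nonparametric lower bound & Quoted from \citet{stone1982} & Lemma~\ref{lem:bump} again\\
Upper bound & Design matrices; embedding lemma; quoted maximal inequality & One projection and one Gaussian integral
\end{tabular}
\caption{Ingredients of the two proofs. Both use Taylor's theorem for the approximation error.}\label{tab:comp}
\end{table}

First, we give an explicit signal that is hard to estimate even when only $\pi$ is unknown. It is the off-diagonal band
\begin{equation}\label{eq:band}
\Theta(i_1,\ldots,i_m)=a\,\phi\!\left(\frac{i_2-i_1-n}{b}\right),\qquad n=\lfloor d/3\rfloor,
\end{equation}
where $\phi$ is a smooth bump on $(0,1)$. If $\pi$ moves only the first $n$ indices, then slice $i\le n$ of $\Theta\circ\pi$ is a bump of width $b$ starting at $n+\pi(i)$. The required separation of signals now comes from disjoint supports. Each slice has about $n/b$ distinguishable locations, and $\log(n/b)$ is the logarithm in~\eqref{eq:rate}.

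Second, we obtain the nonparametric term from the same lemma, by giving each bump a constant number of possible locations. The proof therefore needs no minimax theorem from regression. It also shows that the probability $0.8$ in the original lower bound may be replaced by $1-o(1)$.

Third, we shorten the proof of the upper bound and make its constants explicit. This part uses only standard ideas. We also clarify one point in the original statement: when the polynomial degree is low, a bound that is uniform in $f$ requires control of the lower-order derivatives (Remark~\ref{rmk:class}).

\subsection{Related work}
Our argument draws on several lines of research.

\paragraph{Graphons and block models.} The closest works are \citet{lee2024} and, for matrices, \citet{gao2015}. Related rates appear in \citet{gao2016} and \citet{klopp2017}. The survey of \citet{gaoma2021} also derives the clustering term from a packing and Fano's inequality, and describes the construction as very delicate. We know of no earlier proof of~\eqref{eq:rate} that avoids this route. We keep two ideas of \citet{gao2015}: freezing a constant fraction of the indices, and counting the assignments close to a given one.

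\paragraph{Seriation and planted bands.} Bands with hidden index positions are familiar models in their own right. \citet{mao2024} study information-theoretic thresholds for planted dense cycles, and \citet{even2025} study a permuted band matrix in Gaussian noise. Here a band serves as the hard instance for a smoothness class. Moving it off the diagonal makes each slice depend on just one value of the permutation.

\paragraph{Lower bound techniques.} Scaled bumps with disjoint supports are classical \citep{stone1982,tsybakov2009}, as is hiding one spike in each of many blocks \citep{johnstone2019}. \citet{duchi2013} replace packings by neighborhood counts. Comparison with a reference measure through $\chi^2$ or R\'enyi divergences is developed by \citet{guntuboyina2011}, \citet{chen2016}, and \citet{venkataramanan2018}; the last paper uses it to obtain error probabilities tending to one. Lemma~\ref{lem:bump} is an elementary instance of these methods. Our contribution is the reduction of both terms of~\eqref{eq:rate} to this one instance.

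\paragraph{Least squares over many subspaces.} Projecting the noise onto each candidate subspace is a standard step in model selection \citep{massart2007}; \citet{gaoma2021} give a related argument for block models. We bound the projected noise by the auxiliary Gaussian device used in \citet{hsu2012}.

\subsection{Notation and organization}
Throughout, $m,d\geq2$ and $[d]=\{1,\ldots,d\}$. Tensors are real arrays indexed by $\omega=(i_1,\ldots,i_m)\in[d]^m$, with the entrywise inner product and Frobenius norm $\Fn{\cdot}$. We put $\MSE(\Theta,\Theta')=d^{-m}\Fn{\Theta-\Theta'}^2$. The set of permutations of $[d]$ is $\Pi_d$, and $(\Theta\circ\pi)(\omega)=\Theta(\pi(i_1),\ldots,\pi(i_m))$. For a multi-index $\kappa$, the corresponding partial derivative is $\nabla_\kappa$. Constants in $\lesssim$ and $\asymp$ depend only on $(m,\alpha,L)$, and $\sim$ means that a ratio tends to one.

Sections~\ref{sec:model} and~\ref{sec:block} set up the model and the approximating family. Section~\ref{sec:limits} states the two theorems, and Section~\ref{sec:disc} concludes. The Appendix contains the complete proofs.

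\section{Permuted smooth tensor model}\label{sec:model}
Model~\eqref{eq:model} is \emph{Gaussian} if the entries of $\tE$ are i.i.d.\ $N(0,1)$. It is \emph{sub-Gaussian} if
\begin{equation}\label{eq:subg}
\bbE\, e^{\langle\tU,\tE\rangle}\leq e^{\Fn{\tU}^2/2}\quad\text{for every fixed tensor }\tU.
\end{equation}
Independent, centered entries with sub-Gaussian variance proxy at most one satisfy~\eqref{eq:subg}, whether or not they are identically distributed. This is the setting of \citet{lee2024}, and it includes Bernoulli observations.

\begin{defn}[H\"older classes]
For $s>0$, let $p=\lceil s-1\rceil$. For a $p$ times continuously differentiable $f\colon[0,1]^m\to\bbR$, define
\[
[f]_s=\sup_{\mx\neq\mx'}\ \sum_{|\kappa|=p}\frac{|\nabla_\kappa f(\mx)-\nabla_\kappa f(\mx')|}{\kappa!\,\|\mx-\mx'\|_\infty^{s-p}}.
\]
For $\alpha,L>0$, set
\[
\tF(\alpha,L)=\{f\colon[f]_\alpha\leq L\},\qquad \tF_0(\alpha,L)=\{f\colon[f]_s\leq L\text{ for all }0<s\leq\alpha\}.
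\]
\end{defn}

The class $\tF(\alpha,L)$ is exactly that of \citet{lee2024}. Each of its members has $[f]_s<\infty$ for all $s\leq\alpha$, since continuous derivatives are bounded on the cube. The subclass $\tF_0(\alpha,L)$ makes these bounds uniform, as does the H\"older norm in \citet{gao2015}. We establish the minimax rate over both classes.

\section{Block-wise polynomial approximation}\label{sec:block}
Given $k\in[d]$, split $[d]$ into $k$ intervals according to the value of $\lceil ki/d\rceil$. Products of these intervals split $[d]^m$ into $k^m$ blocks. For an integer $\ell\ge0$, let $\caliB(k,\ell)$ consist of the tensors that agree on each block with a polynomial in $\omega$ of degree at most $\ell$. This is a linear space, and its dimension satisfies
\begin{equation}\label{eq:dim}
D:=\dim\caliB(k,\ell)\leq k^m\binom{\ell+m}{\ell}\leq k^m(\ell+m)^\ell.
\end{equation}

\begin{prop}[Approximation error]\label{prop:approx}
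Let $\Theta$ be generated by $f\in\tF(\alpha,L)$, and let $s=\min(\alpha,\ell+1)$. Some $\tB\in\caliB(k,\ell)$ satisfies $\MSE(\tB,\Theta)\leq[f]_s^2\,k^{-2s}$.
\end{prop}

\section{Statistical limits via least squares and hidden bumps}\label{sec:limits}
The least-squares estimator of \citet{lee2024} is any minimizer
\begin{equation}\label{eq:lse}
(\hat\Theta,\hat\pi)\in\argmin_{\tB\in\caliB(k,\ell),\ \tau\in\Pi_d}\Fn{\tY-\tB\circ\tau}.
\end{equation}
A minimizer exists because the fitted tensors form a finite union of linear spaces. Their recommended degree is $\ell^*=\min\{\lceil\alpha-1\rceil,(m-2)(m+1)/2\}$.

\begin{thm}[Upper bound]\label{thm:upper}
In the sub-Gaussian model, let $f\in\tF(\alpha,L)$ and $\pi\in\Pi_d$. Take any $k\in[d]$ and $\ell\geq0$, and put $s=\min(\alpha,\ell+1)$. With probability at least $1-d^{-d}$, the estimator~\eqref{eq:lse} satisfies
\begin{equation}\label{eq:upper}
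\MSE(\hat\Theta\circ\hat\pi,\Theta\circ\pi)\leq\frac{2[f]_s^2}{k^{2s}}+\frac{16\,k^m(\ell+m)^\ell}{d^m}+\frac{64\log d}{d^{m-1}}.
\end{equation}
For $k=\lceil d^{m/(m+2s)}\rceil$, the right side is at most $C(m,\alpha,L)\,\Rate(d)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell=\ell^*$, and either $\alpha\leq m(m-1)/2$ or $f\in\tF_0(\alpha,L)$;
\item[(b)] $\ell=\ell^*$, and $d$ exceeds a threshold depending on $f$;
\item[(c)] $\ell=\lceil\alpha-1\rceil$.
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with the original statement]\label{rmk:class}
\citet{lee2024} write $L$ in place of $[f]_s$ in~\eqref{eq:upper}. Our bound gives that form whenever $\ell+1\geq\alpha$ or $f\in\tF_0(\alpha,L)$. In the remaining case it gives that form with a constant depending on $f$, and this dependence cannot in general be removed.

To see why, take $m=\alpha=2$, $\ell=\ell^*=0$, $k<d$, and $f(\mx)=\lambda x_1$. Then $[f]_2=0$ for every $\lambda>0$. The fitted matrix has two equal rows, while the corresponding rows of $\Theta\circ\pi$ differ by at least $\lambda/d$ in every entry. Hence the MSE is at least $\lambda^2/(2d^3)$, which is unbounded in $\lambda$.

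The optimized rate is unaffected. Part~(b) gives it at degree $\ell^*$ for every $f\in\tF(\alpha,L)$, with a constant free of $f$, and part~(c) gives it uniformly over that class.
\end{rmk}

The next theorem shows that no estimator has a better rate.

\begin{thm}[Lower bound]\label{thm:lower}
There is a constant $c=c(m,\alpha,L)>0$ such that, in the Gaussian model and for every $d\geq2$,
\begin{equation}\label{eq:lower}
\inf_{\hat\tM}\ \sup_{f\in\tF_0(\alpha,L),\ \pi\in\Pi_d}\bbP\left(\MSE(\hat\tM,\Theta\circ\pi)\geq c\,\Rate(d)\right)\geq0.8.
\end{equation}
The infimum runs over all tensor-valued estimators. The left side tends to one as $d\to\infty$. The same conclusions therefore hold over the larger class $\tF(\alpha,L)$.
\end{thm}

\begin{rmk}[One mechanism for both rates]
Suppose that each of $N$ bumps has about $q$ distinguishable locations. If each bump has squared norm a small multiple of $\log q$, the noise hides its location, and the total squared error is of order $N\log q$. An unknown function can hide $N\asymp d^{m^2/(m+2\alpha)}$ bumps with $q$ constant. An unknown permutation can hide $N\asymp d$ bumps with $q$ a small power of $d$. The two values of $N$ have the same order exactly when $\alpha=m(m-1)/2$, which is the phase transition found by \citet{lee2024}.
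\end{rmk}

\section{Conclusion and discussion}\label{sec:disc}
We have derived the rate~\eqref{eq:rate} from Taylor's theorem, Gaussian integrals, and a counting argument. The proof explains why extra smoothness cannot remove the permutation error. A larger $\alpha$ forces a wider band in~\eqref{eq:band}, but polynomially many locations remain, and only the logarithm of their number matters. The lower bound also holds for symmetric signals; see Appendix~\ref{app:sym}. We have not revisited the computational results of \citet{lee2024}, which rest on further assumptions, or their extension to random designs.

\appendix
\section*{Appendix}
Appendices~\ref{app:main} and~\ref{app:lemma} contain the whole proof, which invokes none of the cited results. Appendix~\ref{app:sym} is an optional extension.

\section{Proofs of main theorems}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:approx}}
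\begin{proof}
In each block choose an index $\omega_0$. Let $T$ be the Taylor polynomial of $f$ at $\mx_0=\omega_0/d$ of degree $p=\lceil s-1\rceil\leq\ell$, and set $\tB(\omega)=T(\omega/d)$ on that block. For $\omega$ in the block, $\mx=\omega/d$ satisfies $\|\mx-\mx_0\|_\infty\leq1/k$. By Taylor's theorem, for some $\bm\xi$ between $\mx_0$ and $\mx$ (with $\bm\xi=\mx$ if $p=0$),
\[
|f(\mx)-T(\mx)|=\Bigl|\sum_{|\kappa|=p}\frac{\nabla_\kappa f(\bm\xi)-\nabla_\kappa f(\mx_0)}{\kappa!}(\mx-\mx_0)^\kappa\Bigr|\leq[f]_s\,k^{-s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
Write $\tM=\Theta\circ\pi$ and $\hat\tM=\hat\Theta\circ\hat\pi$, and take $\tB$ from Proposition~\ref{prop:approx}. For $\tau\in\Pi_d$, let $P_\tau$ be the orthogonal projection onto the span of $\caliB(k,\ell)\circ\tau$, $\tM$, and $\tB\circ\pi$. Each $P_\tau$ is deterministic and has rank at most $D+2$.

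By definition, $\Fn{\tY-\hat\tM}\leq\Fn{\tY-\tB\circ\pi}$. These two residuals have the same component orthogonal to the range of $P_{\hat\pi}$, so we may replace $\tY$ by $P_{\hat\pi}\tY=\tM+P_{\hat\pi}\tE$. The triangle inequality then gives
\begin{equation}\label{eq:basic}
\Fn{\hat\tM-\tM}\leq\Fn{\tB-\Theta}+2\max_{\tau}\Fn{P_\tau\tE}.
\end{equation}
Let $\tG$ be a standard Gaussian tensor independent of $\tE$. Integrating the middle expression below first in $\tG$, or first in $\tE$ using~\eqref{eq:subg}, shows that
\[
\bbE\,e^{\Fn{P_\tau\tE}^2/4}=\bbE\,e^{\langle P_\tau\tG,\tE\rangle/\sqrt2}\leq\bbE\,e^{\Fn{P_\tau\tG}^2/4}=2^{\operatorname{rank}(P_\tau)/2}\leq2e^{D/2}.
\]
By Markov's inequality and a union bound, $\max_\tau\Fn{P_\tau\tE}^2\leq2D+8d\log d$ outside an event of probability at most $2\,d!\,d^{-2d}\leq d^{-d}$. Squaring~\eqref{eq:basic} now yields
\[
\Fn{\hat\tM-\tM}^2\leq2\Fn{\tB-\Theta}^2+16D+64\,d\log d.
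\]
Together with Proposition~\ref{prop:approx} and~\eqref{eq:dim}, this proves~\eqref{eq:upper}.

In cases (a)--(c), the stated choice of $k$ makes the first two terms of~\eqref{eq:upper} at most a constant times $(1+[f]_s^2)\,d^{-2ms/(m+2s)}$. If $s=\alpha$, this is $\lesssim\Rate(d)$. Otherwise $\ell=\ell^*$ and $s=m(m-1)/2<\alpha$, so that $2ms/(m+2s)=m-1$. It then suffices that $[f]_s^2\leq L^2\vee\log d$, which holds in both (a) and (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Both rates come from the following lemma, which is proved in Appendix~\ref{app:lemma}. The tensor $\tU_{ij}$ represents bump $i$ placed at location $j$.

\begin{lem}[Hidden bumps]\label{lem:bump}
Let $N,n,w$ be positive integers with $\rho:=\frac14\log\frac{n}{2w}\geq2$. Suppose that tensors $\tU_{ij}$, for $i\in[N]$ and $j\in[n]$, satisfy
\[
\Fn{\tU_{ij}}^2=\rho,\qquad \langle\tU_{ij},\tU_{i'j'}\rangle=0\quad\text{whenever }i\neq i'\text{ or }|j-j'|\geq w.
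\]
Fix a tensor $\tM_0$ and a set $\tZ$ of at least $(n/e)^N$ maps $z\colon[N]\to[n]$. Let $\bbP_z$ be the law of
\[
\tY=\tM_z+\tE,\qquad\tM_z:=\tM_0+\sum_{i\in[N]}\tU_{i,z(i)},
\]
with standard Gaussian noise. For every estimator $\hat\tM$, some $z\in\tZ$ satisfies
\[
\bbP_z\left(\Fn{\hat\tM-\tM_z}^2<N\rho/4\right)\leq(2/e)^{N/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Until the last step, let $d$ be sufficiently large in terms of $(m,\alpha,L)$. Fix $\phi\in C^\infty(\bbR)$ that vanishes outside $(0,1)$ and has $\int\phi^2=1$. Convergence of Riemann sums gives $\nu_b:=\sum_{t=1}^b\phi(t/b)^2\sim b$ as $b\to\infty$.

Our signals have the form $\Theta(\omega)=a\,g(\omega/b)$ with $a>0$ and $b\in[d]$, so they are generated by $f(\mx)=a\,g(d\mx/b)$. The derivatives of $g$ of orders $0,\ldots,\lceil\alpha\rceil$ will be bounded on $\bbR^m$ by a constant $K=K(m,\alpha)$. For $0<s\leq\alpha$ and $|\kappa|=p=\lceil s-1\rceil$, the mean value theorem gives
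\[
|\nabla_\kappa g(\my)-\nabla_\kappa g(\my')|\leq K\min\{2,\,m\|\my-\my'\|_\infty\}\leq mK\|\my-\my'\|_\infty^{s-p}.
\]
Rescaling gives $[f]_s\lesssim a(d/b)^s\leq a(d/b)^\alpha$. Thus there is $c_0=c_0(m,\alpha,L)>0$ such that
\begin{equation}\label{eq:smooth}
a\leq c_0(b/d)^\alpha\quad\Longrightarrow\quad f\in\tF_0(\alpha,L).
\end{equation}

\textbf{Nonparametric rate.} Take
\[
b=\bigl\lceil(2d^\alpha/c_0)^{\frac{2}{m+2\alpha}}\bigr\rceil,\qquad k=\lfloor d/b\rfloor,\qquad w=1,\qquad n=6000,\qquad N=\lfloor k^m/n\rfloor.
\]
Then $2<\rho<3$ and $N\to\infty$. The $k^m$ functions $g_{\mv}(\my)=\prod_{r=1}^m\phi(y_r-v_r)$, for $\mv\in\{0,\ldots,k-1\}^m$, vanish outside disjoint open unit cubes. The tensors $\omega\mapsto a\,g_{\mv}(\omega/b)$ are therefore orthogonal, and each has squared norm $a^2\nu_b^m$. Choose $a$ to make this equal to $\rho$, and label any $Nn$ of these tensors as $\tU_{ij}$. Let $\tM_0=0$, and let $\tZ$ contain all $n^N$ maps.

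Each $\tM_z$ has the form $a\,g(\omega/b)$, where $g$ is a sum of distinct $g_{\mv}$ and so obeys the same derivative bounds as a single one. Moreover, $a\leq2b^{-m/2}\leq c_0(b/d)^\alpha$. By~\eqref{eq:smooth}, each $\tM_z$ is an admissible signal, with $\pi$ the identity. Lemma~\ref{lem:bump} forces an MSE of at least
\[
\frac{N\rho}{4d^m}\asymp b^{-m}\asymp d^{-\frac{2m\alpha}{m+2\alpha}}.
\]

\textbf{Permutation rate.} Take
\[
\delta=\frac1{2\alpha+2},\qquad w=b=\lceil d^{1-\delta}\rceil,\qquad N=n=\lfloor d/3\rfloor,\qquad a^2=\frac{\rho}{d^{m-2}\nu_b}.
\]
Then $b\leq n$ and $\rho\sim(\delta/4)\log d$. Let $\Theta$ be the band~\eqref{eq:band}, which corresponds to $g(\my)=\phi(y_2-y_1-n/b)$. It is admissible by~\eqref{eq:smooth}, because
\[
a^2(d/b)^{2\alpha}\lesssim d^{\,\delta-1+2\alpha\delta}\log d=d^{-\delta}\log d\to0.
\]
Let $\tZ$ be the set of permutations of $[n]$, so that $|\tZ|=n!\geq(n/e)^n$. Extend each $z\in\tZ$ to $[d]$ by the identity. Then
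\[
(\Theta\circ z)(\omega)=a\,\phi\!\left(\frac{z(i_2)-z(i_1)-n}{b}\right)=a\,\phi\!\left(\frac{i_2-z(i_1)-n}{b}\right).
\]
Indeed, $z(i_2)=i_2$ if $i_2>n$, and both expressions vanish if $i_2\leq n$. Hence $\Theta\circ z=\tM_0+\sum_{i\in[n]}\tU_{i,z(i)}$, where
\[
\tM_0(\omega)=\Theta(\omega)\,\mathbf 1\{i_1>n\},\qquad \tU_{ij}(\omega)=a\,\phi\!\left(\frac{i_2-j-n}{b}\right)\mathbf 1\{i_1=i\}.
\]
The tensor $\tU_{ij}$ vanishes unless $i_1=i$ and $n+j<i_2<n+j+b$, which gives the required orthogonality. Since $n+j+b\leq3n\leq d$, no bump is cut off at the boundary, and $\Fn{\tU_{ij}}^2=a^2d^{m-2}\nu_b=\rho$. Lemma~\ref{lem:bump} forces an MSE of at least
\[
\frac{N\rho}{4d^m}\asymp\frac{\log d}{d^{m-1}}.
\]

\textbf{Combining the rates.} Use the construction that corresponds to the larger term of $\Rate(d)$. Its error bound holds with probability at least $1-(2/e)^{N/2}$, which tends to one. This proves the theorem for all $d\geq d_0(m,\alpha,L)$.

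The finitely many $d<d_0$ only affect the constant. For $j\in[100]$, let $\tM_j$ be the positive constant tensor of norm $j/100$. The events $\{\Fn{\hat\tM-\tM_j}<1/200\}$ are disjoint, so one of them has probability at most $1/100$ under pure noise. By~\eqref{eq:cs} below, its probability under the signal $\tM_j$ is at most $\sqrt{e/100}<0.2$. Decreasing $c$ therefore gives~\eqref{eq:lower} for these $d$ as well.
\end{proof}

\section{Technical lemma}\label{app:lemma}
\begin{proof}[Proof of Lemma~\ref{lem:bump}]
Let $\bbP_0$ be the law of $\tM_0+\tE$. For any tensor $\tU$, the law $\bbP$ of $\tM_0+\tU+\tE$ has density $\exp(\langle\tU,\tY-\tM_0\rangle-\Fn{\tU}^2/2)$ with respect to $\bbP_0$. This density has second moment $e^{\Fn{\tU}^2}$ under $\bbP_0$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\bbP(S)^2\leq e^{\Fn{\tU}^2}\,\bbP_0(S)\quad\text{for every event }S.
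\end{equation}

Let $S_z=\{\Fn{\hat\tM-\tM_z}^2<N\rho/4\}$. We count how many of these events can occur together. If $S_z$ and $S_{z'}$ both occur, the triangle inequality and orthogonality give
\[
N\rho>\Fn{\tM_z-\tM_{z'}}^2\geq2\rho\cdot\#\{i\colon|z(i)-z'(i)|\geq w\}.
\]
So $|z(i)-z'(i)|<w$ for more than half of the indices $i$. There are at most $2^N$ choices for this set of indices. Given $z$, the value $z'(i)$ has at most $2w$ possibilities on the set and at most $n$ elsewhere. Consequently, for every outcome,
\[
\sum_{z\in\tZ}\mathbf 1_{S_z}\leq2^Nn^N(2w/n)^{N/2}=(2n)^Ne^{-2N\rho}.
\]
Take expectations under $\bbP_0$. Since $|\tZ|\geq(n/e)^N$, some $z\in\tZ$ has $\bbP_0(S_z)\leq(2e)^Ne^{-2N\rho}$. Finally, apply~\eqref{eq:cs} with $\tU=\tM_z-\tM_0$, whose squared norm is $N\rho$:
\[
\bbP_z(S_z)^2\leq(2e^{1-\rho})^N\leq(2/e)^N.\qedhere
\]
\end{proof}

\section{Extension of Theorem~\ref{thm:lower} to symmetric signals}\label{app:sym}
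The class $\tF(\alpha,L)$ imposes no symmetry, but the lower bound remains true if $f$ must be symmetric in its arguments.

For the nonparametric rate, keep only the $\binom km\asymp k^m$ vectors $\mv$ with $v_1<\cdots<v_m$. Replace each $g_{\mv}$ by the sum of its $m!$ coordinate permutations, divided by $\sqrt{m!}$. Norms, disjointness, and the derivative bounds are preserved.

For the permutation rate, write the band as $\Theta(\omega)=\theta(i_1,i_2)$ and replace it by
\[
\Theta^{\mathrm{sym}}(\omega)=\frac{1}{\sqrt{m(m-1)}}\sum_{r\neq t}\theta(i_r,i_t).
\]
This changes $K$ by a constant factor. For $z,z'\in\tZ$, the matrix $H=\theta\circ z-\theta\circ z'$ is supported on $[n]\times([d]\setminus[n])$. Its rows sum to zero because all the bumps have the same sum. Its columns sum to zero because $z$ and $z'$ arrange the same $n$ rows.

It follows that the tensors $\omega\mapsto H(i_r,i_t)$, for $r\ne t$, are mutually orthogonal. The pairs $(r,t)$ and $(t,r)$ give disjoint supports, and in every other case we can sum over an index that occurs in only one factor. Therefore
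\[
\Fn{\Theta^{\mathrm{sym}}\circ z-\Theta^{\mathrm{sym}}\circ z'}=\Fn{\Theta\circ z-\Theta\circ z'}\quad\text{for all }z,z'\in\tZ.
\]
The two families of signals thus differ by a rigid motion. Rigid motions preserve the hypotheses of Lemma~\ref{lem:bump}, so the same bound applies.

\end{document}
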